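# Infinitely many isomonodromic leaves with the same holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two branched hyperbolic structures with the same holonomy need not be related by moving branch points, which answers a question of Faraco and Maret. The failure is typical when the number $k$ of branch points is $2$ modulo $4$. On a closed surface of genus $g$, almost every representation with the appropriate Euler number and a non-hyperbolic simple closed curve is then the holonomy of infinitely many isomonodromic leaves. For $k\geq g-1$, this holds on an open set of full measure in the whole component of the character variety.

For every even $k\geq 2$, we also find a circle or torus of dense representations that can be geometrized one at a time, but not continuously. Both results come from the topology of the sublevel sets of the energy on Teichmüller space.

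## 1. Introduction

### 1.1. Motivation and results

A Fuchsian representation is the holonomy of exactly one hyperbolic structure. If we allow *branch points*, that is, cone points whose angles are multiples of $2\pi$, then many more representations become holonomies, and both existence and uniqueness turn into problems. Existence is the subject of a conjecture of Goldman [Gol06, Conjecture 3.9]. It was recently proved for one branch point by Deroin and Tholozan [DT26], and for almost every representation by Lin [Lin26]. This paper is about uniqueness. Branch points can be moved without changing the holonomy [Tan94], so the most one can hope for is that the structures with a given holonomy form a connected space.

There is good evidence for this hope. For Deroin–Tholozan representations of punctured spheres, the space in question is a copy of Teichmüller space [DT19], and Fenyes and Maret construct explicit deformations inside it by varying slits [FeM23]. Calsamiglia, Deroin and Francaviglia proved connectedness for branched projective structures with quasi-Fuchsian holonomy [CDF14], and for homologically marked translation surfaces with non-exceptional periods [CDF23]. Faraco and Maret ask whether it holds for branched hyperbolic structures on closed surfaces [FaM25, Question 1.4]. We show that it doesn't, even for generic holonomy.

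Let $S$ be a closed oriented surface of genus $g$, and let $1\leq k\leq 2g-3$. Write $\mathrm{Hyp}_k$ for the space of marked hyperbolic structures on $S$ with $k$ branch points, counted with multiplicity. Their holonomies lie in one component $\mathrm{Rep}_k$ of the $\mathrm{PSL}_2\mathbb R$ character variety. A *leaf* is a connected component of a fiber of
$$\mathrm{hol}\colon \mathrm{Hyp}_k\to\mathrm{Rep}_k .$$
Let $\mathrm{NH}_k\subset \mathrm{Rep}_k$ consist of the representations that send some essential simple closed curve to a non-hyperbolic element. This set has non-empty interior. Goldman's ergodicity conjecture is equivalent to its having full measure [MW16], and Wan has proved that it does when $g\geq3$ and $k\geq g-1$ [Wan26].

**Theorem A** (Corollary 2). *Suppose $k\equiv 2 \pmod 4$. There is an open set $\mathcal O\subset\mathrm{Rep}_k$, contained in $\mathrm{NH}_k$ and of full measure in it, such that every fiber of $\mathrm{hol}$ over $\mathcal O$ has infinitely many leaves. If $k\geq g-1$, then $\mathcal O$ is dense and has full measure in $\mathrm{Rep}_k$.*

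The simplest examples can be built by hand (Section 3.4). Take a hyperbolic surface with one very sharp cone point, cut out a right-angled square centered at that point, and glue the opposite sides of the hole. Now rotate the hole through an angle of $2\pi$, which takes many turns around the cone. The holonomy returns to its initial value, but no motion of the branch points can bring the marked surface back.

The same mechanism obstructs geometrization in families, and in this form it applies to all even $k$.

**Theorem B** (Corollary 3). *Suppose $k\geq2$ is even. Let $r=1$ if $k\equiv2\pmod 4$, and $r=2$ otherwise. There is a continuous map $(\mathbb R/2\pi\mathbb Z)^r\to\mathrm{Rep}_k$ that has no continuous lift to $\mathrm{Hyp}_k$, although each of its values has dense image and lies in the image of $\mathrm{hol}$.*

For a single disconnected fiber, an elementary construction with discrete holonomy supplies the remaining values of $k\geq 2$.

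**Theorem C** (Corollary 2 and Proposition 2). *For every $k$ with $2\leq k\leq 2g-3$, some fiber of $\mathrm{hol}$ has infinitely many leaves.*

We don't settle the case $k=1$, which is the only one in genus two, nor the generic behavior when $k\not\equiv 2\pmod 4$ (Section 7).

As in [DT26], we view branched structures as minima of the energy of equivariant harmonic maps on Teichmüller space. The new step is to look at a high sublevel set of the energy, which turns out to be contractible. For certain *folded* representations, we define a circle-valued function on this sublevel set that is constant on the minima. Its lift to $\mathbb R$ tells the leaves apart.

### 1.2. Structure of the paper

Section 2 collects the results we use. We build folded representations in Section 3 and study the sublevel sets of the energy in Section 4. Section 5 defines the invariant and proves the main technical result (Theorem 2). Theorems A and B follow in Section 6. Section 7 completes Theorem C and poses two questions.

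## 2. Background

### 2.1. Review of branched hyperbolic structures

We write $\mathbb H$ for the hyperbolic plane, $\omega$ for its area form, and $\mathrm{Teich}$ for the Teichmüller space of $S$.

By McOwen and Troyanov [McO88, Tro91], a closed Riemann surface carries a unique conformal hyperbolic metric with prescribed cone points and angles, provided the area predicted by Gauss–Bonnet is positive. This identifies $\mathrm{Hyp}_k$ with the space of pairs $(X,D)$, where $X\in\mathrm{Teich}$ and $D$ is an effective divisor of degree $k$ on $X$. A point of multiplicity $m$ in $D$ has cone angle $2\pi(m+1)$.

The developing map $\widetilde X\to\mathbb H$ of such a structure is holomorphic and equivariant under its holonomy $\rho$. The area $2\pi(2g-2-k)$ of the structure equals the *volume*
$$\mathrm{Vol}(\rho)=\int_S f^*\omega,$$
where $f\colon\widetilde S\to\mathbb H$ is any smooth equivariant map. The conjugacy classes with this volume form a connected analytic manifold $\mathrm{Rep}_k$ of non-elementary representations [Gol88], which carries Goldman's symplectic measure.

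The map $\mathrm{hol}$ is continuous and equivariant under the mapping class group. It has a continuous local section through every point of $\mathrm{Hyp}_k$. This is the Ehresmann–Thurston principle, applied while leaving the structure unchanged near its branch points. In particular, the set of *geometrizable* representations, meaning the image of $\mathrm{hol}$, is open.

**Theorem 1** ([MW16, Theorem 1.6], [Wan26, Theorem 1.1]). *For $1\leq k\leq 2g-3$, the mapping class group acts ergodically on $\mathrm{NH}_k$. If moreover $g\geq 3$ and $k\geq g-1$, then $\mathrm{NH}_k$ has full measure in $\mathrm{Rep}_k$.*

The second assertion, due to Wan, is used only for the last sentence of Theorem A.

### 2.2. Review of volumes

The volume extends to representations of a compact oriented surface $\Sigma$ with boundary and with $\chi(\Sigma)<0$. Up to normalization, it is the Toledo invariant of [BIW10, KM08]; see also [DT26, Section 1]. It has the following properties.

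- **(V1)** It is continuous on $\mathrm{Hom}(\pi_1\Sigma,\mathrm{PSL}_2\mathbb R)$, invariant under conjugation, and zero on representations with abelian image.
- **(V2)** It is additive when $\Sigma$ is cut along an essential multicurve.
- **(V3)** It satisfies $|\mathrm{Vol}(\rho)|\leq 2\pi|\chi(\Sigma)|$.
- **(V4)** Suppose each boundary component $\partial_i$ has elliptic holonomy, with fixed point $o_i$. Let $\eta_i=(\cosh s-1)\,d\vartheta$ in polar coordinates $(s,\vartheta)$ around $o_i$. Then every smooth equivariant map $f$ satisfies
$$\mathrm{Vol}(\rho)=\int_\Sigma f^*\omega-\sum_i\int_{\partial_i}f^*\eta_i .$$

The form $\eta_i$ is a primitive of $\omega$, and its norm is $\tanh(s/2)<1$.

### 2.3. Review of harmonic maps

Equip $X\in\mathrm{Teich}$ with its smooth hyperbolic metric. For $[\rho]\in\mathrm{Rep}_k$, there is a unique $\rho$-equivariant harmonic map $f\colon\widetilde X\to\mathbb H$ [Don87, Cor88]. Put $H=|\partial f|^2$ and $L=|\bar\partial f|^2$, normalized so that $H=1$ for an orientation-preserving local isometry. The energy of $f$ and the $L^1$ norm of its Hopf differential $\phi$ are
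$$E(X,\rho)=\int_X(H+L),\qquad \|\phi\|=\int_X\sqrt{HL}.$$
We use three standard facts [DW07, SY78, Sle20].

- **(H1)** The map $f$ minimizes energy among Lipschitz equivariant maps, and it depends smoothly on $(X,\rho)$. So $E$ is a smooth function on $\mathrm{Teich}\times\mathrm{Rep}_k$, invariant under the mapping class group.
- **(H2)** The derivative of $E(\cdot,\rho)$ along a Beltrami differential $\nu$ is $-4\,\mathrm{Re}\int_X\phi\nu$. Its norm for the Teichmüller metric is therefore $4\|\phi\|$.
- **(H3)** Each of $H$ and $L$ either vanishes identically or has isolated zeros. Away from their respective zeros,
$$\Delta\log H=2(H-L)-2,\qquad \Delta\log L=2(L-H)-2 .$$

If $X$ underlies a branched structure with holonomy $\rho$, then $f$ is its developing map and $E(X,\rho)=\mathrm{Vol}(\rho)$.

## 3. Building folded representations

### 3.1. Overview

The constructions in [FeM23] add cone surfaces together by joining cone points whose angles sum to $2\pi$. We will join cone points of *equal* angle. For the holonomies to match, one of the surfaces must be turned over, so that its area is subtracted.

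### 3.2. Folds

Let $\mu=\gamma_1\cup\dots\cup\gamma_r$ be a multicurve that cuts $S$ into two connected subsurfaces $S_+$ and $S_-$, with every $\gamma_i$ adjacent to both. Then $r\leq g+1$. We always assume
$$\chi(S_+)<\chi(S_-)<0 .$$
Collapsing each boundary circle of $S_\pm$ gives a closed surface with $r$ marked points.

**Definition 1.** A representation $\rho$ of $\pi_1S$ is *folded along $\mu$*, with angles $\theta_1,\dots,\theta_r\in(0,\pi)$, if these two closed surfaces carry hyperbolic cone metrics $M_+$ and $M_-$ such that:

- $M_\pm$ has cone angle $\theta_i$ at the $i$th marked point and no other singularities;
- the restriction of $\rho$ to $S_\pm$ is the holonomy of a developing map of $M_\pm$, which preserves orientation on $S_+$ and reverses it on $S_-$.

By (V4) and Gauss–Bonnet,
$$\mathrm{Vol}(\rho|_{S_\pm})=\pm\Big(2\pi|\chi(S_\pm)|-\sum_i\theta_i\Big). \tag{1}$$
So (V2) gives $[\rho]\in\mathrm{Rep}_k$ with $k=2|\chi(S_-)|$. Every even $k$ with $2\leq k\leq 2g-3$ occurs. Taking $S_-$ of genus $h\geq1$, we get $k=4h-2$ with $r=1$, and $k=4h$ with $r=2$.

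**Lemma 1.** *For every $\varepsilon>0$, the representations folded along $\mu$ with all angles less than $\varepsilon$ form a non-empty open subset of $\mathrm{Rep}_k$.*

*Proof.* For any small enough angles, the metrics $M_\pm$ exist by McOwen and Troyanov's theorem. The two sides induce opposite orientations on $\gamma_i$, and their developing maps have opposite orientations too. The two holonomies of $\gamma_i$ are therefore conjugate in $\mathrm{PSL}_2\mathbb R$, so the two flat $\mathbb H$-bundles can be glued along $\mu$.

For openness, remove small discs around the cone points and apply the Ehresmann–Thurston principle to what remains. After a small perturbation, $\rho(\gamma_i)$ is still elliptic, with a nearby fixed point and angle. We can trim each boundary to a circle around the new fixed point and fill it in with a cone. ∎

### 3.3. Twisting a fold

Let $\rho$ be folded along $\mu$. For each $i$, choose a lift of $\gamma_i$ to $\widetilde S$, and also write $\gamma_i$ for a generator of its stabilizer. Let $\Gamma_i^\pm\subset\pi_1S$ be the stabilizer of the adjacent lift of $S_\pm$. Let $o_i$ be the fixed point of $\rho(\gamma_i)$, and let $R_i^s$ be the rotation of angle $s$ around $o_i$.

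Set $\mathbb T^r=(\mathbb R/2\pi\mathbb Z)^r$. For $t\in\mathbb T^r$, cut the flat bundle of $\rho$ along $\mu$ and reglue it along each $\gamma_i$ using $R_i^{t_i}$. This is Goldman's twist flow [Gol86]. It gives a smooth family $[\rho_t]$ of folded representations, all with the same $M_\pm$.

Since $\rho(\Gamma_i^+)$ is non-abelian, its centralizer is trivial. So for each $i$, the class $[\rho_t]$ has a unique representative with
$$\rho_t=\rho\ \text{ on }\Gamma_i^+,\qquad \rho_t=R_i^{t_i}\,\rho\,R_i^{-t_i}\ \text{ on }\Gamma_i^- . \tag{2}$$
We use this representative whenever we work near $\gamma_i$. Because $\rho(\gamma_i)=R_i^{\pm\theta_i}$, one of the two Dehn twists along $\gamma_i$ acts on the family by adding $\theta_i$ to $t_i$.

### 3.4. Cutting out a square

Here is an explicit geometrization with $k=2$, in any genus $g\geq3$. It is a hyperbolic version of the handles of negative volume used for translation surfaces, as in [CFG22].

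In a hyperbolic cone of angle $\theta<\pi$,take the regular $4h$-gon centered at the apex with interior angles $\pi/(2h)$. Gluing opposite sides gives a surface of genus $h$ with a single cone point. Let $M_-$ be this surface for $h=1$, and $M_+$ the one for $h=g-1$. The circumradius $R$ of the square and the inradius $R'$ of the larger polygon satisfy
$$\cosh R=\cot\frac{\theta}{8}<\frac 8\theta<\frac{\cos\big(\pi/(4g-4)\big)}{\sin\big(\theta/(8g-8)\big)}=\cosh R' .$$
So the square fits around the cone point of $M_+$ in every rotational position.

Rotate the square by an angle $t\in\mathbb R$, remove its interior from $M_+$, and glue the opposite sides of the hole as they are glued in $M_-$. The four corners become one point of angle $4\cdot\frac{3\pi}2=6\pi$. Marking the resulting surfaces continuously gives a path $\sigma_t$ in $\mathrm{Hyp}_2$.

The side pairings of the hole are those of $M_-$, conjugated by the rotation of angle $t$. Hence $\mathrm{hol}(\sigma_t)=[\rho_t]$, where $\rho$ is folded along a curve $\gamma$ surrounding the hole. We will see that for small $\theta$, the structures $\sigma_{2\pi n}$, $n\in\mathbb Z$, all lie in different leaves.

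## 4. Lowering the energy

The next inequality goes back to Wolf [Wol89] for Fuchsian representations. The general case also follows from the comparison in [DT16]. We include a direct proof.

**Lemma 2.** *For all $X$ and all $[\rho]\in\mathrm{Rep}_k$, we have $E(X,\rho)\leq 2\pi(2g-2)+2\|\phi\|$.*

*Proof.* The function $(u,v)\mapsto\log(e^u+e^v)$ is convex. So wherever $H+L>0$, (H3) gives
$$\Delta\log(H+L)\ \geq\ \frac{2(H-L)^2}{H+L}-2\ \geq\ 2(H+L)-4\sqrt{HL}-2 . \tag{3}$$
The zeros of $H+L$ are isolated, and $\log(H+L)$ is bounded above. Therefore (3) holds on all of $X$ in the sense of distributions. Now integrate over $X$, which has area $2\pi(2g-2)$. ∎

From now on, put $C=2\pi(2g-2)+2$.

**Proposition 1.** *Let $t\mapsto[\rho_t]$ be a smooth map from a closed manifold $B$ to $\mathrm{Rep}_k$, and let*
$$Y=\{(X,t)\in\mathrm{Teich}\times B : E(X,\rho_t)<C\}.$$
*The projection $p\colon Y\to B$ is a homotopy equivalence.*

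*Proof.* Wherever $E\geq C-1$, Lemma 2 and (H2) show that the derivative of $E$ along $\mathrm{Teich}$ has norm at least $2$. Using a partition of unity, we get a smooth vector field $V$ on $\mathrm{Teich}\times B$ such that:

- $V$ is tangent to the first factor and has Teichmüller norm at most $1$;
- $dE(V)\leq0$ everywhere, and $dE(V)\leq-1$ wherever $E\geq C-1$.

The Teichmüller metric is complete, so the flow of $V$ exists for all time.

For $s\in[0,1]$, let $h_s$ move each point $y$ along this flow for time $s\max\{0,E(y)-C+1\}$. Then $h_0$ is the identity, every $h_s$ maps $Y$ into itself, and $h_1$ maps $\mathrm{Teich}\times B$ into $Y$. So the inclusion $Y\subset\mathrm{Teich}\times B$ is a homotopy equivalence. The claim follows because $\mathrm{Teich}$ is contractible. ∎

## 5. Measuring a fold

### 5.1. Overview

Throughout this section, $\rho$ is folded along $\mu$ with all angles less than $1/(g+1)$. In particular, $\sum_i\theta_i<1$. We apply Proposition 1 to the family $[\rho_t]$ over $B=\mathbb T^r$.

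Write $\ell_i$ for the length of the geodesic $\gamma_i$ on $X$, and $X_\pm$ for the two pieces of $X$ bounded by these geodesics. Set $\ell_0=1/(g+1)$ and
$$Z=\{(X,t)\in Y:\ \ell_i\leq\ell_0\text{ for }i=1,\dots,r\}.$$

Over $Z$, we will show that the harmonic map keeps both ends of the collar around $\gamma_i$ far from $o_i$, provided the fold angles are small. We can then measure the angle between the two ends as seen from $o_i$.

First, we note that branched structures never lie over $Z$.

**Lemma 3.** *If $X$ underlies a branched structure with holonomy $\rho_t$, then $(X,t)\in Y\setminus Z$.*

*Proof.* We have $E(X,\rho_t)=\mathrm{Vol}(\rho_t)<C$. The developing map is holomorphic, so it pulls $\omega$ back to a non-negative form, and it is $1$-Lipschitz by the Schwarz–Pick lemma. Applying (V4) to $X_-$ gives
$$\mathrm{Vol}(\rho_t|_{S_-})\geq-\sum_i\ell_i .$$
By (1), it follows that $\sum_i\ell_i>2\pi-1>r\ell_0$. ∎

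### 5.2. Two displacement lemmas

Call $a\in\Gamma_i^\pm$ a *pants element* if $(\gamma_i,a)$ is a basis for the fundamental group of an incompressible pair of pants in $S_\pm$ that has $\gamma_i$ as a cuff.

**Lemma 4.** *For every $R>0$, there is $\varepsilon>0$, depending only on $R$, with the following property. If $\theta_i<\varepsilon$, then every pants element $a\in\Gamma_i^\pm$ satisfies $d(o_i,\rho(a)o_i)>R$.*

*Proof.* Let $Q$ be the pair of pants associated with $a$, and complete it to a pants decomposition of $S_\pm$. Each of the other pairs of pants has volume at most $2\pi$ in absolute value, by (V3). So (1) and (V2) give
$$|\mathrm{Vol}(\rho|_Q)|>2\pi-1 .$$

Choose $b\in\pi_1Q$ so that the cuffs of $Q$ are $\gamma_i$, $b$ and $(\gamma_ib)^{-1}$. By Nielsen's description of the bases of a free group of rank two, $a=\gamma_i^mb^{\pm1}\gamma_i^n$ for some integers $m,n$. Hence $\rho(a)$ and $\rho(b)$ move $o_i$ by the same distance.

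View the volume of a representation of $\pi_1Q$ as a function of the images of $\gamma_i$ and $b$. Consider the pairs consisting of a rotation around $o_i$ and an isometry that moves $o_i$ by at most $R$. These form a compact set. By (V1), the volume is continuous on this set and vanishes whenever the rotation is trivial. So there is $\varepsilon>0$ such that the volume has absolute value less than $1$ whenever the rotation angle lies in $(-\varepsilon,\varepsilon)$. For $\theta_i<\varepsilon$, the pair $(\rho(\gamma_i),\rho(b))$ therefore lies outside the set. ∎

Next, we mark a point at each end of each collar. For each $i$, fix an isotopy class of oriented essential simple arcs in $S_+$ that start on $\gamma_i$ and end on $\partial S_+$. On $X_+$, this class contains a unique geodesic perpendicular to the boundary. Lift its starting point to the axis of $\gamma_i$ in $\widetilde X$.

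If $\ell_i\leq\ell_0$, define $u_0>0$ by $\ell_i\cosh u_0=1$. Starting at the lifted point, travel a distance $u_0$ perpendicularly to the axis, into the side of $S_\pm$. Call the endpoint $x_i^\pm$. For $(X,t)\in Z$, with harmonic map $f$, put
$$y_i^\pm=f(x_i^\pm)\in\mathbb H .$$
The pair $(x_i^+,x_i^-)$ is well defined up to the simultaneous action of $\gamma_i$, and it depends continuously on $X$.

**Lemma 5.** *There is a constant $K>0$, depending only on $g$, such that the following hold for every $(X,t)\in Z$ and every $i$.*

1. *There are pants elements $a_i^\pm\in\Gamma_i^\pm$, independent of $t$, with $d\big(y_i^\pm,\rho_t(a_i^\pm)y_i^\pm\big)\leq K$.*
2. *If $\ell_i=\ell_0$, then $d(y_i^+,y_i^-)\leq K$.*

*Proof.* We first bound the derivative of $f$ near $x_i^\pm$. This point projects to an equidistant curve of length $1$ around $\gamma_i$. By the collar lemma [Bus92, Chapter 4], the equidistant curves are embedded at least until their length reaches $2$. So the injectivity radius of $X$ at this point is bounded below by a universal constant. Within a distance $\Lambda$ of the point, it is bounded below in terms of $\Lambda$.

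The first inequality in (3) implies $\Delta(H+L)\geq-2(H+L)$. The mean value inequality on an embedded disc then bounds $H+L$ at the center in terms of the radius and of $E<C$. Consequently, any path of length at most $\Lambda$ starting at $x_i^\pm$ has an image whose length is bounded in terms of $\Lambda$ and $g$.

When $\ell_i=\ell_0$, the segment from $x_i^+$ to $x_i^-$ has length $2\,\mathrm{arccosh}(g+1)$. This proves the second assertion.

For the first, we need a pants element represented by a loop of bounded length based at the projection of $x_i^\pm$. Widen the half-collar of $\gamma_i$ in $X_\pm$ until it first touches itself or another boundary component, say at width $u_1>u_0$. Its area $\ell_i\sinh u_1$ is at most $2\pi(2g-2)$. Thus $\ell_i\cosh u_1\leq4\pi g$, and so
$$u_1-u_0\leq\log(8\pi g).$$
The point of contact gives a simple geodesic arc from $\gamma_i$ to $\partial X_\pm$, perpendicular at both ends. A regular neighborhood of this arc and the boundary curves it meets is an incompressible pair of pants.

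Now start at the projection of $x_i^\pm$ and follow the equidistant curve to the arc.

- If the arc returns to $\gamma_i$, follow it away from $\gamma_i$ until it meets the equidistant curve again.
- If the arc ends on another curve $\gamma_j$, follow it to $\gamma_j$, go once around $\gamma_j$, and come back.

In both cases, close up along the equidistant curve. The resulting loop represents a pants element and has length at most $2\log(8\pi g)+3$. ∎

**Definition 2.** Fix $\varepsilon_g\leq1/(g+1)$ such that Lemma 4 holds with $R=3K$ and $\varepsilon=\varepsilon_g$. A folded representation is *narrow* if all its angles are less than $\varepsilon_g$.

### 5.3. The angle map

Suppose that $\rho$ is narrow, so that every $\rho_t$ is narrow too. For $(X,t)\in Z$, Lemmas 4 and 5 give
$$3K<d\big(o_i,\rho_t(a_i^\pm)o_i\big)\leq 2\,d(o_i,y_i^\pm)+K .$$
Hence $d(o_i,y_i^\pm)>K$.

Let $\alpha_i(X,t)\in\mathbb R/2\pi\mathbb Z$ be the oriented angle at $o_i$ from $y_i^+$ to $y_i^-$. Changing the lifts $x_i^\pm$ rotates both points around $o_i$ by the same amount, so $\alpha_i$ is well defined. By (H1), we get a continuous map
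$$\alpha=(\alpha_1,\dots,\alpha_r)\colon Z\to\mathbb T^r .$$

**Lemma 6.** *The map $\alpha$ has the following properties.*

1. *It is invariant under the Dehn twists along $\mu$, acting simultaneously on $X$ and $t$.*
2. *If $\ell_i=\ell_0$, then $\alpha_i\in(-\pi/3,\pi/3)$.*
3. *There is $X_*\in\mathrm{Teich}$ such that $\{X_*\}\times\mathbb T^r\subset Z$ and $t\mapsto\alpha(X_*,t)$ is homotopic to the identity of $\mathbb T^r$.*

*Proof.* The definition of $\alpha$ uses the marking only through the isotopy classes of $\mu$ and of the chosen arcs in $S_+$. Dehn twists along $\mu$ preserve these, which proves the first property.

Suppose $\ell_i=\ell_0$. In the triangle $o_iy_i^+y_i^-$, the side opposite $o_i$ has length at most $K$, and the other two sides are longer. So the angle at $o_i$ is less than $\pi/3$. This is the second property.

To build $X_*$, remove the discs of a small radius $\delta$ around the cone points of $M_+$ and $M_-$, and glue corresponding boundary circles isometrically. Let $X_*$ be the resulting conformal structure on $S$. As $\delta\to0$, each $\gamma_i$ becomes the core of an annulus whose modulus tends to infinity. So $\ell_i\leq\ell_0$ when $\delta$ is small.

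Map each half of $X_*$ onto $M_\pm$ as follows. At distance $s\in[\delta,2\delta]$ from a cone point, use the radial map $s\mapsto2(s-\delta)$. Elsewhere, use the identity. Composing with the developing maps of $M_\pm$ gives sections of the flat bundles over $S_\pm$.

Along each $\gamma_i$, both sections take the value $o_i$. They therefore fit together into a $\rho_t$-equivariant Lipschitz map for *every* $t$. This map is $2$-Lipschitz, and it is a local isometry outside a region of area $O(\delta^2)$. By (H1),
$$E(X_*,\rho_t)\leq \mathrm{area}(M_+)+\mathrm{area}(M_-)+O(\delta^2)<C$$
for small $\delta$. Thus $\{X_*\}\times\mathbb T^r\subset Z$.

With $X_*$ fixed, we can fix the points $x_i^\pm$ and the pants elements $a_i^\pm$. The sets
$$W_i^\pm=\{y\in\mathbb H: d(y,\rho(a_i^\pm)y)\leq K\}$$
are convex, because displacement functions are convex. By Lemma 4, they miss $o_i$. So the polar angle around $o_i$ has a continuous real-valued determination $\vartheta_i^\pm$ on $W_i^\pm$.

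By (2) and Lemma 5, we have $y_i^+\in W_i^+$ and $R_i^{-t_i}y_i^-\in W_i^-$. Therefore
$$\alpha_i(X_*,t)=t_i+\vartheta_i^-\big(R_i^{-t_i}y_i^-\big)-\vartheta_i^+(y_i^+)\pmod{2\pi}.$$
The last two terms are continuous real-valued functions on $\mathbb T^r$. Scaling them to zero gives the required homotopy. ∎

### 5.4. The obstruction

Consider the space of all geometrizations of the twist family:
$$U=\{(\sigma,t)\in\mathrm{Hyp}_k\times\mathbb T^r:\ \mathrm{hol}(\sigma)=[\rho_t]\}.$$

**Theorem 2.** *Let $\rho$ be a narrow folded representation.*

1. *The projection $U\to\mathbb T^r$ induces the zero map on $H^r(\mathbb T^r;\mathbb Z)$.*
2. *Suppose $r=1$, and let $T$ be the Dehn twist that adds the fold angle $\theta$ to $t$. There are a continuous function $\tau\colon U\to\mathbb R$ and a real constant $\kappa\equiv\theta\pmod{2\pi}$ such that*
$$\tau(\sigma,t)\equiv t\pmod{2\pi},\qquad \tau\circ T=\tau+\kappa .$$

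*Proof.* Let $c\colon\mathbb T^r\to\mathbb S^r$ be the degree one map that collapses the complement of the open cube $(\pi/2,3\pi/2)^r$ to a point $*$. Define
$$\Theta\colon Y\to\mathbb S^r$$
to be $c\circ\alpha$ on $Z$, and to be $*$ wherever $\max_i\ell_i\geq\ell_0$. These two closed sets cover $Y$. On their intersection, some $\ell_i$ equals $\ell_0$, so the two definitions agree by Lemma 6(2). Hence $\Theta$ is continuous.

By Proposition 1, $p\colon Y\to\mathbb T^r$ is a homotopy equivalence. Its section $t\mapsto(X_*,t)$ is therefore a homotopy inverse. Lemma 6(3) now shows that $\Theta$ is homotopic to $c\circ p$.

Taking underlying conformal structures gives a continuous map $U\to Y$ over $\mathbb T^r$. Its image misses $Z$ by Lemma 3, so $\Theta$ is constant on that image. The composition $U\to\mathbb T^r\to\mathbb S^r$ is thus null-homotopic. Since $c$ induces an isomorphism on $H^r$, this proves the first assertion.

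Now let $r=1$, and identify $\mathbb S^1$ with $\mathbb R/2\pi\mathbb Z$ so that $*=0$ and $c$ has degree one. The map $p-\Theta$ is null-homotopic, so it lifts to a continuous function $\tau\colon Y\to\mathbb R$.

We have $p\circ T=p+\theta$, and $\Theta\circ T=\Theta$ by Lemma 6(1). So $\tau\circ T-\tau$ takes values in $\theta+2\pi\mathbb Z$. Since $Y$ is connected, this difference is a constant $\kappa$. Pulling $\tau$ back to $U$, where $\Theta$ vanishes, completes the proof. ∎

## 6. Counting leaves

### 6.1. The leaves over a narrow fold

**Corollary 1.** *Let $\rho$ be a narrow representation folded along a single curve. If $\rho$ is geometrizable, then $\mathrm{hol}^{-1}([\rho])$ has infinitely many leaves.*

*Proof.* Choose $\sigma$ with holonomy $\rho=\rho_0$. Subtracting a multiple of $2\pi$ from $\tau$, we may assume $\tau(\sigma,0)=0$. Since $\mathrm{hol}$ has a local section through $\sigma$, the set $\tau(U)$ contains an interval $(-\delta,\delta)$. Applying powers of $T$, we see that it contains $(n\kappa-\delta,n\kappa+\delta)$ for every integer $n$.

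There are infinitely many $n$ for which $n\kappa$ is within $\delta$ of $2\pi\mathbb Z$. Since $\kappa\neq0$, it follows that $\tau(U)$ contains infinitely many multiples of $2\pi$. These values can only be taken over $t=0$, that is, on $\mathrm{hol}^{-1}([\rho])$. On this fiber, $\tau$ is continuous with values in $2\pi\mathbb Z$, so it is constant on each leaf. ∎

**Remark 1.** Take $\theta<\varepsilon_g$ in Section 3.4. The function $t\mapsto\tau(\sigma_t,t)$ is continuous and congruent to $t$ modulo $2\pi$, so it equals $t$ plus a constant. The structures $\sigma_{2\pi n}$ therefore lie in pairwise distinct leaves.

**Remark 2.** This example descends to the sphere. Rotating both polygons by $\theta/2$ induces an involution of $\sigma_t$ with $2g+2$ fixed points. The quotient is a sphere with $2g+2$ cone points of angle $\pi$, one of which has merged with a single simple branch point to have angle $3\pi$.

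The holonomy of the quotient extends $\rho_t$ by sending a square root of $\gamma$ to a rotation of angle $\pm\theta/2$ that doesn't depend on $t$. So the quotients of the $\sigma_{2\pi n}$ all have the same holonomy. They lie in distinct leaves, since an isomonodromic path between two of them would lift to the double cover. The connectedness that holds for Deroin–Tholozan representations thus fails for other cone spheres, already with one branch point.

### 6.2. Finding a narrow fold

**Lemma 7.** *For $1\leq k\leq2g-3$, almost every element of $\mathrm{NH}_k$ is geometrizable.*

This is a special case of [Lin26, Theorem 1.4]. It also has a short proof using the conical cut and paste of [CDF14, FeM23].

*Proof.* Take a hyperbolic cone surface of genus $g-1$ with cone angles $\pi$, $\pi$ and $2\pi k$. It exists because its Gauss–Bonnet area is $2\pi(2g-2-k)>0$. Cut short slits of equal length starting at the two points of angle $\pi$, and glue them crosswise. Their starting points merge into a smooth point, and their endpoints merge into a point of angle $4\pi$.

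The result lies in $\mathrm{Hyp}_k$, and the curve formed by the slits has elliptic holonomy. So the geometrizable representations with an elliptic simple closed curve form a non-empty open set. This set is invariant under the mapping class group, so it has full measure in $\mathrm{NH}_k$ by Theorem 1. ∎

**Corollary 2.** *Suppose $k\equiv2\pmod 4$. Let $\mathcal O\subset\mathrm{Rep}_k$ be the set of geometrizable representations that admit a narrow fold along a single curve. Then $\mathcal O$ is open, it has full measure in $\mathrm{NH}_k$, and every fiber over it has infinitely many leaves. If $k\geq g-1$, then $\mathcal O$ is dense and has full measure in $\mathrm{Rep}_k$.*

*Proof.* Write $k=4h-2$, and consider the separating curves that cut off a subsurface of genus $h$. By Lemma 1, the representations admitting a narrow fold along such a curve form a non-empty open subset of $\mathrm{Rep}_k$. This subset lies in $\mathrm{NH}_k$ and is invariant under the mapping class group. By Theorem 1, it has full measure in $\mathrm{NH}_k$.

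The set $\mathcal O$ is its intersection with the open set of geometrizable representations. So $\mathcal O$ is open, and it has full measure in $\mathrm{NH}_k$ by Lemma 7. Corollary 1 gives the claim about leaves. Finally, $2\leq k\leq 2g-3$ forces $g\geq3$, so the last sentence follows from the second assertion of Theorem 1. ∎

**Corollary 3.** *Let $k\geq 2$ be even, and let $r$ be as in Theorem B. There is a representation $[\rho]\in\mathrm{Rep}_k$, folded along $r$ curves, such that every $\rho_t$ is geometrizable and has dense image, but $t\mapsto[\rho_t]$ has no continuous lift to $\mathrm{Hyp}_k$.*

*Proof.* Choose $\mu$ with $r$ components and $2|\chi(S_-)|=k$, as in Section 3.2. By Lemmas 1 and 7, the geometrizable narrow representations folded along $\mu$ form a non-empty open set. The functions $\mathrm{tr}^2\rho(\gamma_i)$ are analytic and non-constant on the connected manifold $\mathrm{Rep}_k$, so their level sets have measure zero. We can therefore choose $\rho$ in this open set with every $\theta_i/2\pi$ irrational.

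Each $\rho_t$ is non-elementary and has an elliptic element of infinite order in its image, so its image is dense.

The set of $t$ for which $\rho_t$ is geometrizable is open and non-empty. It is invariant under adding $\theta_i$ to $t_i$, for each $i$ separately. These translations generate a dense subgroup of $\mathbb T^r$, so the set is all of $\mathbb T^r$.

A continuous lift would be a section of $U\to\mathbb T^r$. The induced map on $H^r(\mathbb T^r;\mathbb Z)$ would then be injective, contradicting Theorem 2. ∎

## 7. Allowing other numbers of branch points

The remaining cases of Theorem C come from double covers. The analogous exception for translation surfaces appears in [CDF23].

**Proposition 2.** *For $3\leq k\leq2g-3$, there is a representation in $\mathrm{Rep}_k$ with discrete image whose fiber has infinitely many leaves.*

*Proof.* Let $O$ be a hyperbolic orbifold sphere with $2g+2-k\geq5$ cone points of angle $\pi$. Take the double cover branched over these points and over $k$ further points. Pulling back the metric gives $\sigma\in\mathrm{Hyp}_k$, whose holonomy $\rho$ takes values in the Fuchsian group of $O$.

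The developing map of any structure with holonomy $\rho$ descends to a holomorphic map onto $O$. By comparing areas, this map has degree two. So every structure in the fiber is hyperelliptic. Since the mapping class group acts properly discontinuously on $\mathrm{Teich}$, the mapping class of the hyperelliptic involution is constant on each leaf. Let $\iota$ be this class for $\sigma$.

Take a simple closed curve on $O$ that encloses one cone point and three of the further points. It lifts to two disjoint curves $\beta$ and $\beta'$, exchanged by $\iota$. They separate subsurfaces of genus $1$ and $g-2\geq1$, so they are essential and not isotopic.

Since $\rho(\beta)$ has order two, the even powers of the Dehn twist $T_\beta$ fix $[\rho]$. The hyperelliptic involution of $T_\beta^{2n}\sigma$ is
$$T_\beta^{2n}\,\iota\,T_\beta^{-2n}=T_\beta^{2n}\,T_{\beta'}^{-2n}\,\iota .$$
These mapping classes are pairwise distinct, so the structures $T_\beta^{2n}\sigma$ lie in distinct leaves. ∎

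The congruence in Theorem A arises because both halves of a fold are unbranched, and a surface with one boundary component has odd Euler characteristic. If one half carries a branch point, the volume estimate in Lemma 4 fails. We expect that this branch point can then circle the cone point and undo the rotation measured by $\tau$, but we have no proof. This suggests that the congruence may be sharp.

**Question 1.** If $k\not\equiv2\pmod 4$, is almost every fiber of $\mathrm{hol}$ connected?

Theorem C leaves only one positive value of $k$ for which *every* fiber could be connected. For that value, Deroin and Tholozan have shown that no fiber is empty [DT26].

**Question 2.** Is $\mathrm{hol}\colon\mathrm{Hyp}_1\to\mathrm{Rep}_1$ a disc bundle?
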